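\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The embedding dimension of generic incidence strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $(m_1,\ldots,m_k)\in\C^k$ outside an explicit finite set of hyperplanes, the algebra of weighted power sums $m_1x_1^a+\ldots+m_kx_k^a$ is generated by its first $9k^22^k$ members, and that at least $2^k-1$ are needed. Equivalently, a generic incidence stratum with $k$ parts has embedding dimension $2^{k+O(\log k)}$. Up to a factor $O(k^2)$, this answers a question of Brookner, Corwin, Etingof and Sam and gives the value conjectured by Spink and Tseng, whose upper bound was roughly $k!^k$.

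The required equation is built in two stages. A nefness statement on a blow-up gives a function vanishing to high order along the stratum, and a Frobenius splitting extracts an equation of small degree from it.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $P=(m_1,\ldots,m_k)$ be a partition of $d$. The polynomials $(z-x_1)^{m_1}\cdots(z-x_k)^{m_k}$ form a closed subvariety
$$\Delta^k_P(\A^1)\subset \Sym^d\A^1\cong\A^d,$$
called an \emph{incidence stratum} or \emph{coincident root locus}. Finding its equations is a classical problem (see \cite{Chi}). Its coordinate ring is
$$A_P=\C[p_1,p_2,\ldots]\subset\C[x_1,\ldots,x_k],\qquad p_a=m_1x_1^a+\ldots+m_kx_k^a.$$
This ring makes sense for complex $m_j$. Write $m_U=\sum_{j\in U}m_j$. If $m_U\ne0$ for all nonempty $U$, as we always assume, then $A_P$ is finitely generated \cite{SV}, \cite[Proposition 2.6]{BCES}. Let $N_k(P)$ be the least $N$ such that $p_1,\ldots,p_N$ generate $A_P$. By \cite[Section 5]{ST}, this is also the least dimension of an affine space containing $\Delta_P^k(\A^1)=\operatorname{Spec}A_P$.

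Brookner, Corwin, Etingof and Sam raised the problem of finding $N_k(P)$ for generic $P$ \cite[Remark 2.7(2)]{BCES}. Spink and Tseng conjectured that the maximum of $N_k(P)$ is $2^k-1$ \cite[Conjecture 1.11]{ST}. They checked this for $k\le3$, and deduced a general upper bound of about $k!^k$ from the effective Nullstellensatz. When the $m_j$ take only two values, one can study $A_P$ through Jack polynomials and Cherednik algebras \cite{SV,KMSV,BCES,ER}. We know of no such structure for generic multiplicities. In this paper we determine the generic value of $N_k(P)$ up to a quadratic factor in $k$.

\subsection{Statement of Results}
Throughout, $k\ge2$.

\begin{defn}
We call $P\in\C^k$ \emph{generic} if $n_1m_1+\ldots+n_km_k\neq0$ for all integers $n_j$, not all zero, with $|n_j|<k$.
\end{defn}

\begin{thm}\label{mainthm}
If $P$ is generic, then
$$2^k-1\le N_k(P)\le 9k^22^k.$$
\end{thm}

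\begin{exmp}
The partition $P=(1,k,k^2,\ldots,k^{k-1})$ is generic. Its stratum lies in an affine space of dimension $d>k^{k-1}$, but all of its Zariski tangent spaces have dimension at most $9k^22^k$.
\end{exmp}

The lower bound is elementary (Proposition \ref{lowerprop}). The upper bound comes from the following equation of integral dependence.

\begin{thm}\label{monicthm}
Let $P$ be generic and $w=8k^22^k+3$. There is a polynomial
$$z^w+g_1z^{w-1}+\ldots+g_w,$$
with $g_a\in A_P$ homogeneous of degree $a$, which has each of $x_1,\ldots,x_k$ as a root.
\end{thm}

The same growth rate governs the strata $\Delta^k_P(X)$ of affine varieties constructed in \cite{ST}.

\begin{cor}\label{affinecor}
Fix $n$. For generic $P$, the embedding dimension of $\Delta^k_P(\A^n)$ is
$$\binom{N_k(P)+n}{n}-1=2^{nk+O(\log k)},$$
and this bounds the embedding dimension of $\Delta^k_P(X)$ for every closed $X\subset\A^n$.
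\end{cor}

\begin{rmk}
We do not prove the full conjecture of Spink and Tseng. That would require removing the factor $9k^2$, treating non-generic $P$, and bounding their constant $N_k$ for the whole family of strata.
\end{rmk}

\subsection{Outline of the proof}
A polynomial in the $p_a$ can be evaluated on any configuration of points with masses, and its value does not depend on the positions of massless points. In Sections \ref{configsect}--\ref{nefsect} we drop this last requirement and fix the number of points. We define a distance to the stratum for configurations over a valued field, and prove that it is computed by polynomials of degree $O(k2^k)$ per unit order of vanishing. This is a bound of the kind studied by Cutkosky, Ein and Lazarsfeld under the name $s$-invariant \cite{CEL}, and we prove it by testing nefness on curves.

In Section \ref{liftsect} we restore independence of the massless points, one point at a time. Because we pass to high powers, this costs an arbitrarily small amount. In Section \ref{frobsect} we return from high powers to an equation, losing a factor $k$. That step adapts the Frobenius argument used by Hochster and Huneke for symbolic powers \cite{HH}, a counterpart of the multiplier ideal method of \cite{ELS}. The splitting we use is in the spirit of the $F$-purity of Hankel determinantal rings \cite{CMSV}.

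\section{Configurations with masses}\label{configsect}

We begin with the lower bound, which holds for all $P$.

\begin{prop}\label{lowerprop}
$N_k(P)+1$ is at least the number of distinct sums $m_U$ with $U\subset\{1,\ldots,k\}$.
\end{prop}
\begin{proof}
Let $N=N_k(P)+1$, and write $p_N=g(p_1,\ldots,p_{N-1})$ with $g$ weighted homogeneous of degree $N$. Then $g$ has no linear term, so $y-g(y,\ldots,y)$ is a nonzero polynomial of degree at most $N$. Setting $x_j=1$ for $j\in U$ and $x_j=0$ otherwise shows that $m_U$ is a root.
\end{proof}

\subsection{The spaces $Z_I$}
Let $I$ be a set of size $r\geq 1$. A \emph{configuration} indexed by $I$ over a ring $R$ consists of points $x_i\in R$ for $i\in I$ and an $R$-linear functional $T:R[z]\to R$ vanishing on multiples of $\prod_i(z-x_i)$. We denote it by $T$, and call $T(1)$ its \emph{mass}. Configurations form an affine space $Z_I\cong\A^{2r}$ with coordinates $x_i$ and $p_a=T(z^a)$ for $0\le a<r$. We grade its coordinate ring by $\deg x_i=1$ and $\deg p_a=a$. Affine changes of the variable $z$ act on $Z_I$.

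Where the $x_i$ are distinct, $T=\sum\alpha_i\delta_{x_i}$ for unique masses $\alpha_i$, with $\delta_x$ denoting evaluation at $x$. This embeds $\cO(Z_I)$ in $\C[\alpha,x]$. If $B\subset I$ and $x_i-x_{i'}$ is invertible whenever $i\in B$ and $i'\notin B$, then the Chinese remainder theorem gives
$$T=T_B+T_{I\setminus B},\qquad T_B\in Z_B(R),\quad T_{I\setminus B}\in Z_{I\setminus B}(R).$$
(This is the factorization property of Zastava spaces \cite{FM} in the simplest case.) Over a field, the \emph{blocks} of $T$ are the maximal subsets of $I$ on which $x_i$ is constant.

Let $\Lambda=\C[p_0,p_1,\ldots]$ be the polynomial ring with $\deg p_a=a$. Elements of $\Lambda$ are evaluated on configurations by $p_a\mapsto T(z^a)$. Write $Z_r$ for $Z_{\{1,\ldots,r\}}$. Evaluation maps $\Lambda$ to the polynomial ring
$$R_r=\cO(Z_r)^{S_r}=\C[e_1,\ldots,e_r,p_0,\ldots,p_{r-1}],$$
where the $e_i$ are the elementary symmetric functions of the $x_i$. Put
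$$\beta_i=T\Big(\prod_{j\ne i}(z-x_j)\Big)=\alpha_i\prod_{j\ne i}(x_i-x_j),\qquad D_r=\prod_i\alpha_i\prod_{i<j}(x_i-x_j)^2=\pm\prod_i\beta_i.$$
Note that $\beta_r(T)=0$ exactly when $T$ is obtained from a point of $Z_{r-1}$ by adding a \emph{massless point} $x_r$, that is, by keeping the same functional.

\begin{lem}\label{hankellem}
If $g\in R_r$ vanishes when $\alpha_r=0$, then $g\in D_rR_r$. The ideal $D_rR_r$ lies in the image of $\Lambda$. Both statements also hold over fields of characteristic greater than $r$.
\end{lem}
\begin{proof}
The $\beta_i$ are distinct, and each is monic and linear in $p_{r-1}$, so they are non-associate primes of $\cO(Z_r)$. By symmetry $g$ vanishes on a dense subset of each $\{\beta_i=0\}$, and the first claim follows. For a symmetric polynomial $f$, set $\tilde f=f\prod_{i<j}(z_i-z_j)^2$. Then
$$r!\,D_rf(x)=\sum_{i_1,\ldots,i_r}\alpha_{i_1}\cdots\alpha_{i_r}\tilde f(x_{i_1},\ldots,x_{i_r}),$$
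and each monomial of $\tilde f$ contributes a product of $p_a$'s. Since $R_r=\C[x]^{S_r}[p_0,\ldots,p_{r-1}]$, this proves the second claim.
\end{proof}

\subsection{Strata with a marked point}
Fix a generic $P$ from now on, and choose $m_0\in\C$ outside the $\mathbb{Q}$-span of $m_1,\ldots,m_k$. The extra multiplicity $m_0$ will mark one of the $k$ points. Genericity is used through two facts about subsets of $\{0,\ldots,k\}$.
\begin{enumerate}
\item[(G1)] The sums $m_U$ are distinct.
\item[(G2)] If $U_1,\ldots,U_b\subset S$, $b\le k$ and $m_{U_1}+\ldots+m_{U_b}=m_S$, then the $U_l$ partition $S$.
\end{enumerate}
For $S\subset\{0,\ldots,k\}$ let $n(S)=|S\setminus\{0\}|$. Suppose $|I|\le n(S)$. For each map $c:S\to I$ with $c(S\setminus\{0\})=I$, let $Y_c\subset Z_I$ be the closed subvariety where $T=\sum_{j\in S}m_j\delta_{x_{c(j)}}$. Let $Y_{I,S}$ be the union of the $Y_c$.

A configuration over a field with blocks $B_1,\ldots,B_b$ lies in $Y_{I,S}$ if and only if there is a partition $S=S_1\sqcup\ldots\sqcup S_b$ such that
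$$n(S_l)\ge|B_l|\quad\text{and}\quad T_{B_l}=m_{S_l}\delta_{x_i}\ \ (i\in B_l)$$
for all $l$. By (G1) the $S_l$ are unique. We call $S_l$ the \emph{label} of $B_l$.

\section{A distance to the stratum}\label{distsect}

In what follows $K\supset\C$ is an algebraically closed field with a valuation $|\cdot|$ of arbitrary rank, written multiplicatively and trivial on $\C$. Its valuation ring is $\cO_K$. A configuration $T\in Z_I(K)$ is \emph{bounded} if $|T(1)|\le1$. Its \emph{radius} is then
$$\rho(T)=\max\big\{|x_i-x_{i_0}|,\ |T((z-x_{i_0})^a)|^{1/a}\ :\ i\in I,\ 1\le a<|I|\big\},$$
for any $i_0\in I$. Division by $\prod(z-x_i)$ shows that
\begin{equation}\label{gauss}
\Big|T\Big(\sum_a g_a(z-x_{i_0})^a\Big)\Big|\le\max_a|g_a|\,\rho(T)^a\qquad(g_a\in K).
\end{equation}
Hence $\rho(T)$ is independent of $i_0$, and is unchanged if we allow all $a\ge1$.

Suppose $\rho(T)>0$. After an affine change of variable, $x_{i_0}=0$ and $\rho(T)=1$. Then $T\in Z_I(\cO_K)$, and it has a \emph{reduction} $\overline T$ over the residue field. Given $S$ with $|I|\le n(S)$, we say that $T$ \emph{splits} if $\overline T\in Y_{I,S}$. The blocks of $\overline T$ with their labels, $(B_l,S_l)$, are then called the \emph{children} of $(I,S)$. There are at least two of them, since otherwise $\rho(T)<1$. Points in different children are at distance $\rho(T)$, and each $T_{B_l}$ is bounded with smaller radius than $T$.

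\begin{defn}\label{Phidefn}
Let $s_n=8n2^n$ and $s(S)=s_{n(S)}$. For bounded $T\in Z_I(K)$ of radius $\rho$, with $|I|\le n(S)$, we define $\Phi_S(T)$ by induction on $n(S)$. If $\rho=0$ or $T$ does not split, then $\Phi_S(T)=\rho^{s(S)}$. If $T$ splits, then
$$\Phi_S(T)=\max_l\ \max\big\{|u_l|\,\rho^{s(S)},\ \rho^{s(S)-s(S_l)}\Phi_{S_l}(T_{B_l})\big\},\qquad u_l=T_{B_l}(1)-m_{S_l}.$$
\end{defn}

Thus $\Phi_S\le\rho^{s(S)}$, with strict inequality exactly when $T$ splits. The function $\Phi_S$ is invariant under translations and permutations of the points, and is homogeneous of degree $s(S)$ under scaling.

\begin{lem}\label{locallem}
Let $\zeta\in Y_{I,S}(\C)$ have blocks $B_1,\ldots,B_b$ with labels $S_1,\ldots,S_b$, where $b\ge2$. Let $V\subset Z_I$ be the open set where points in different $B_l$ are distinct, with every $Y_c$ not containing $\zeta$ removed. Then for $T\in V(\cO_K)$,
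$$\Phi_S(T)=\max_l\ \max\{|T_{B_l}(1)-m_{S_l}|,\ \Phi_{S_l}(T_{B_l})\}.$$
\end{lem}
\begin{proof}
Here $\rho(T)=1$. Suppose first that $\overline T\notin Y_{I,S}$, so the left side is $1$. Some $T_{B_l}$ reduces to a point outside $Y_{B_l,S_l}$. If it has radius $1$, then $\Phi_{S_l}(T_{B_l})=1$. If it has smaller radius, then its mass does not reduce to $m_{S_l}$. Either way the right side is $1$.

Otherwise $\overline T$ lies in some $Y_c$ containing $\zeta$, so $c^{-1}(B_l)=S_l$. Each $B_l$ is then either a child of $(I,S)$ or a union of several children. In the second case $T_{B_l}$ has radius $1$ and splits into those children, and $|T_{B_l}(1)-m_{S_l}|\le\Phi_{S_l}(T_{B_l})$. The formula now follows from the definition.
\end{proof}

\begin{lem}\label{masslesslem}
Let $T\in Z_I(K)$ be bounded, with $|I|<n(S)$. If $T'$ is obtained from $T$ by adding a massless point $x_*$, then $\Phi_S(T)\le\Phi_S(T')$.
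\end{lem}
\begin{proof}
We have $\rho(T)\le\rho(T')$, which settles the case where $T'$ has radius zero or does not split. Suppose $T'$ splits. Every child has nonzero mass, so $\{*\}$ is not a child. Hence $\rho(T)=\rho(T')$, and $T$ splits with the same labels and the same children, except that $*$ is removed from one of them. Apply induction on $n(S)$ to that child.
\end{proof}

The next lemma explains the growth of $s_n$. Let $n=n(S)\ge2$ and $s=s_n$, and set
$$\sigma_L=\begin{cases}2s_{n-1}=s-8\cdot2^n&L=1,2,\\ \frac34s&L\ge3.\end{cases}$$
Then $s_{n-1}\le\sigma_L$, and
\begin{equation}\label{growth}
s_{n-\ell}\le\frac{L-\ell}{L}\,\sigma_L\qquad\text{for }1\le\ell<\min(L,n).
\end{equation}
This is an equality for $L=2$. For $L\ge3$ it follows from $s_{n-\ell}\le2^{-\ell}s$, since $(L-\ell)/L$ is at least $2/3$ when $\ell=1$ and at least $1/(\ell+1)$ in general.

A \emph{path} for $T$ is a sequence $(I,S)=(B^0,S^0),\ldots,(B^\nu,S^\nu)$ in which each term is a child of the preceding one. We write $\rho_j=\rho(T_{B^j})$ and $\rho=\rho_0$.

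\begin{lem}\label{pathlem}
Take a path, a subset $\Theta\subset B^\nu$, an element $i_0\in\Theta$ and an integer $e\ge0$. Put
$$g(z)=(z-x_{i_0})^e\prod_{i\notin\Theta}(z-x_i),\qquad L=\deg g,\qquad \gamma=\rho_\nu^e\prod_{i\notin\Theta}\max\{\rho_\nu,|x_i-x_{i_0}|\}.$$
\begin{enumerate}
\item Both $|g(x_{i_0})|$ and $|T_{B^\nu}(g)|$ are at most $\gamma$.
\item Suppose that $\rho_\nu>0$, that $L>|I\setminus B^\nu|$, and that
$\Phi_{S^\nu}(T_{B^\nu})\ge\mu\,\rho_\nu^{s(S^\nu)-\lambda}$ for some value $\mu$ and some integer $0\le\lambda\le s_{n-1}$. Then
$$\frac{\Phi_S(T)}{\rho^s}\ \ge\ \frac{\mu}{\rho^\lambda}\Big(\frac{\gamma}{\rho^L}\Big)^{(\sigma_L-\lambda)/L}.$$
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by expanding $g$ about $x_{i_0}$ and using \eqref{gauss}. For (2), let $\ell_j=|I\setminus B^j|$ and $\kappa_j=\rho_j/\rho_{j-1}<1$. Since $|x_i-x_{i_0}|=\rho_j$ for $i\in B^j\setminus B^{j+1}$, we have
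$$\gamma/\rho^L=\prod_{j=1}^\nu\kappa_j^{L-\ell_j}.$$
Applying Definition \ref{Phidefn} along the path gives
$$\Phi_S(T)/\rho^s\ge\mu\rho^{-\lambda}\prod_{j=1}^\nu\kappa_j^{s(S^j)-\lambda}.$$
Every child $(B_l,S_l)$ satisfies $n(S_l)\ge|B_l|$, so $n(S^j)\le n-\ell_j$. By \eqref{growth}, $s(S^j)-\lambda\le\frac{L-\ell_j}{L}(\sigma_L-\lambda)$, and the result follows.
\end{proof}

\section{The distance is computed by polynomials}\label{nefsect}

In this section we prove the main geometric statement.

\begin{prop}\label{nefprop}
Let $|I|\le n(S)$. There are an integer $t\ge1$ and finitely many homogeneous $g_i\in\cO(Z_I)$ of degree $t\,s(S)$, symmetric in the points, such that
$$\max_i|g_i(T)|=\Phi_S(T)^t$$
for every $K$ and every bounded $T\in Z_I(K)$.
\end{prop}

\begin{proof}
We induct on $n=n(S)$, and write $s=s(S)$, $\Phi=\Phi_S$, $Y=Y_{I,S}$ and $r=|I|$. If $r=1$ then $\Phi=0$, so assume $r\ge2$.

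It suffices to find $g_i$ that are not necessarily symmetric. Indeed, if $c_1,\ldots,c_{r!}$ are the elementary symmetric functions of the $S_r$-conjugates of $g_i$, then $\max_j|c_j|^{1/j}$ is the maximum absolute value of these conjugates, and we can use suitable powers of the $c_j$. By translation invariance we may also restrict to the slice of $Z_I$ where one chosen point is $0$.

\medskip\noindent\textit{Step 1: an ideal sheaf.}
Let $Z^\circ$ be the open subset of the slice where some coordinate of positive degree is nonzero. Its $\cO_K$-points are the bounded configurations of radius $1$ in the slice. The quotient $X=Z^\circ/\C^\times$ is a weighted projective space times the affine line with coordinate $p_0$. Let $H$ be the $\mathbb{Q}$-Cartier class of $\cO_X(1)$.

Off $Y$ we have $\Phi=1$. Together with Lemma \ref{locallem} and the inductive hypothesis, this gives an integer $t$ and a finite affine open cover of $Z^\circ$ on each member of which $\Phi^t$ is the maximum absolute value of finitely many regular functions. By the valuative criterion \cite[Section 6.8]{SH}, the integral closure of the ideal they generate consists of the functions bounded by $\Phi^t$ on $\cO_K$-points. These integral closures therefore glue to a $\C^\times$-invariant coherent ideal sheaf on $Z^\circ$. It is generated by homogeneous polynomials.

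We raise these generators to a power, enlarging $t$, and multiply them by powers of the coordinates of positive degree. This yields forms $f_i$ of a common degree $M$, divisible by $r!$, with
\begin{equation}\label{sheaf}
\max_i|f_i(T)|/\rho(T)^M=\big(\Phi(T)/\rho(T)^s\big)^t
\end{equation}
for all bounded $T$ of positive radius in the slice. They generate an ideal sheaf $\cJ\subset\cO_X$ whose zero set is the image of $Y$. Let $X'$ be the normalized blow-up of $\cJ$, with $\cJ\cO_{X'}=\cO(-E)$. We claim that
\begin{equation}\label{nef}
E\cdot C\le(s-1)\,t\,H\cdot C\qquad\text{for every complete curve }C\subset X'.
\end{equation}

The claim implies the proposition. It says that $(s-1)tH-E$ is nef over $\A^1$, while $bH-E$ is ample over $\A^1$ for $b\gg0$. Hence the convex combination $stH-E$ is ample over $\A^1$ \cite[Sections 1.4 and 1.7]{Laz}, and some multiple $a(stH-E)$ is generated by global sections. Since $X$ is normal, these sections are forms $g_i$ of degree $ast$ that generate $\cJ^a\cO_{X'}$. By \eqref{sheaf}, $\max|g_i|=\Phi^{at}$. (Both sides vanish on $Y$ and in radius zero.)

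\medskip\noindent\textit{Step 2: intersection numbers.}
We may check \eqref{nef} on a resolution of $X'$, and after replacing $C$ by a smooth finite cover. Let $\kappa=\C(C)$. Choose an arc over $\kappa[[y]]$ in the resolution which is centered at the generic point of $C$ and is not contained in $E$. If $C\not\subset E$ we take the constant arc. After a further finite cover and extracting a root of $y$, its image in $X$ lifts to $T\in Z^\circ(\kappa[[y]])$. Let $\eta\in Z^\circ(\kappa)$ be the value of $T$ at $y=0$. The mass of $\eta$ lies in $\C$, because $C$ is complete.

Each closed point $\tau\in C$ defines a valuation of $\kappa((y))$, with lexicographically ordered values, by
$$\log|ay^j+(\text{higher terms})|_\tau=(-j,-\ord_\tau a)\qquad(a\in\kappa^\times).$$
We extend it to the algebraic closure. The configuration $T$ is bounded for each of these valuations. Given a family of values $v=(v_\tau)$, let $\deg v$ be the sum over $\tau$ of the second coordinates of $\log v_\tau$. Then $\deg|f|=0$ for every nonzero $f\in\kappa((y))$. If $v_\tau\ge v'_\tau$ for all $\tau$, and their first coordinates agree, then $\deg v\ge\deg v'$.

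Put $h=H\cdot C\geq 0$. Then
$$\deg\rho(T)=h,\qquad\deg\big(\Phi(T)/\rho(T)^s\big)=-E\cdot C/t.$$
For the second formula, note that the left side of \eqref{sheaf} is the absolute value of a local equation of $E$ at $\tau$, pulled back along the arc. The leading coefficients in $y$ of these pullbacks form a nonzero rational section of $\cO(E)|_C$. So it remains to prove
\begin{equation}\label{goal}
\deg(\Phi/\rho^s)\ge-(s-1)h.
\end{equation}
In each of the following cases we choose one block $\Theta$ of $\eta$ and one $i_0\in\Theta$. We then apply Lemma \ref{pathlem} at every $\tau$, with the same polynomial $g$ but with a path depending on $\tau$.

\medskip\noindent\textit{Case 1: $\eta$ has a block $\Theta$ such that $\eta_\Theta$ is not a multiple of $\delta_{x_{i_0}}$.}
Then $\eta\notin Y$, so $T=\eta$. Let $e\ge1$ be maximal with $T_\Theta((z-x_{i_0})^e)\ne0$. The polynomial $g$ is killed by the other blocks, so
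$$T(g)=T_\Theta(g)=T_\Theta((z-x_{i_0})^e)\prod_{i\notin\Theta}(x_{i_0}-x_i)\ne0.$$
Given $\tau$, pass to the child containing $\Theta$ for as long as the current configuration splits. At the end of this path $0<|T(g)|=|T_{B^\nu}(g)|\le\gamma$, so $\rho_\nu>0$. Since $T_{B^\nu}$ does not split, Lemma \ref{pathlem} applies with $\mu=1$ and $\lambda=0$, and gives
$$\Phi/\rho^s\ge\big(|T(g)|/\rho^L\big)^{\sigma_L/L}.$$
Thus $\deg(\Phi/\rho^s)\ge-\sigma_Lh$, which proves \eqref{goal}.

\medskip\noindent\textit{Case 2: $\eta\notin Y$ and we are not in Case 1.}
Again $T=\eta$, and there are at least two blocks since $\eta\in Z^\circ$. If $T(1)\ne m_S$, then $C$ is disjoint from $E$ and there is nothing to prove. Otherwise, by (G2), some block $\Theta$ has a mass $\alpha\in\kappa$ different from $m_U$ for every $U$ in
$$\mathcal U=\{U\subset S: n(U)\ge|\Theta|\}.$$
Take $e=0$, so that $1\le L\le n-1$ and $g(x_{i_0})\neq0$. Given $\tau$, pass to the child containing $\Theta$ for as long as the current configuration splits and this child is not $\Theta$ itself. We stop at some $B^\nu\supsetneq\Theta$, with $\rho_\nu>0$. Either $T_{B^\nu}$ does not split, or $\Theta$ is one of its children, with a label in $\mathcal U$. In both cases Lemma \ref{pathlem} applies with $\lambda=0$ and
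$$\mu=\prod_{U\in\mathcal U}\min\{1,|\alpha-m_U|\},$$
and gives $\Phi/\rho^s\ge\mu\,(|g(x_{i_0})|/\rho^L)^{\sigma_L/L}$.

Both $g(x_{i_0})$ and $T(g)=\alpha g(x_{i_0})$ have absolute value at most $\rho^L$, by \eqref{gauss}. So $\deg\max\{1,|\alpha|\}\le Lh$. As $\alpha-m_U$ is a nonzero element of $\kappa$, it follows that
$$\deg\min\{1,|\alpha-m_U|\}=-\deg\max\{1,|\alpha-m_U|\}\ge-Lh.$$
Since $|\mathcal U|\le2^{n+1}$, we obtain
$$\deg(\Phi/\rho^s)\ge-(\sigma_L+L2^{n+1})h.$$
For $L\le2$ the constant in brackets is at most $s-4\cdot2^n$. For $L\ge3$ it is at most $6n2^n+(n-1)2^{n+1}=s-2^{n+1}$. This proves \eqref{goal}.

\medskip\noindent\textit{Case 3: $\eta\in Y$.}
Let $(B_l,S_l)$ be the blocks and labels of $\eta$, and let $u_l=T_{B_l}(1)-m_{S_l}$. For the $y$-adic valuation $|\cdot|_y$, the configuration $T$ splits into these children. Also $\Phi(T)\ne0$, because the arc is not contained in $E$. So there are an index $l$, a nonzero $f\in\kappa[[y]]$ and an integer $t'\geq 1$ with $|f|_y^{1/t'}=\Phi(T)$, of one of two kinds:
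\begin{enumerate}
\item[(a)] $f=u_l$ and $t'=1$;
\item[(b)] $f=g_i(T_{B_l})$, where $g_i$ and $t'$ are given by the inductive hypothesis for $(B_l,S_l)$.
\end{enumerate}
Take $\Theta=B_l$ and $e=0$.

Now fix $\tau$. Distances between different blocks of $\eta$ have first coordinate zero, whereas all the values $\rho(T_{B_{l'}})$ and $|u_{l'}|$ vanish or have negative first coordinate. Let $B$ be a union of at least two blocks, labelled by the union of their labels. Then $\rho(T_B)$ is the largest distance between points of $B$, and the reduction of $T_B$ places mass $m_{S_{l'}}$ at the common image of the points of each $B_{l'}\subset B$. Hence $T_B$ splits, and its children are again unions of blocks, labelled by the unions of their labels. It follows that there is a path whose last term has $(B_l,S_l)$ as a child.

Lemma \ref{pathlem} applies to this path with $\mu=|f|^{1/t'}$, taking $\lambda=0$ in case (a) and $\lambda=s(S_l)$ in case (b). We get
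$$\Phi/\rho^s\ge|f|^{1/t'}\rho^{-\lambda}\big(|g(x_{i_0})|/\rho^L\big)^{(\sigma_L-\lambda)/L}.$$
By \eqref{sheaf}, the first coordinate of the left side is given by its $y$-adic value. By the choice of $f$, and because $g(x_{i_0})$ is a unit of $\kappa[[y]]$, the right side has the same first coordinate. Therefore
$$\deg(\Phi/\rho^s)\ge-\lambda h-(\sigma_L-\lambda)h=-\sigma_Lh,$$
which proves \eqref{goal} in the last case.
\end{proof}

\section{Lifting to polynomials in the power sums}\label{liftsect}

From now on $S=\{0,\ldots,k\}$, $s=s_k$ and $\Phi=\Phi_S$. Let $d=m_1+\ldots+m_k$, and consider the configuration
$$\xi=m_0\delta_1+d\,\delta_0\in Z_2(\C).$$
It does not lie in $Y_{\{1,2\},S}$, because by (G1) the point $1$ would have the label $\{0\}$, and $n(\{0\})=0$.

\begin{prop}\label{liftprop}
Let $2\le r\le k$ and $\epsilon>0$. There are a homogeneous $G\in\Lambda$ and an integer $\theta\ge1$ such that
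$$G(\xi)\ne0,\qquad\deg G<(s+\epsilon)\theta,\qquad |G(T)|\le\Phi(T)^\theta$$
for all $K$ and all $T\in Z_r(\cO_K)$.
\end{prop}
\begin{proof}
Let $t$ and $g_i\in R_r$ be given by Proposition \ref{nefprop} for $r$ points, and let $\mathfrak a\subset R_r$ be the ideal generated by the $g_i$.

Suppose $r=2$. For the trivial valuation we have $\Phi(\xi)=1$, so some $g_i(\xi)\ne0$. Also $D_2(\xi)=m_0d\ne0$. By Lemma \ref{hankellem}, $D_2g_i^a$ lifts to a homogeneous $G\in\Lambda$ of degree $ats+2$. For large $a$ it has the required properties with $\theta=at$.

Now let $r\ge3$, and take $G$ and $\theta$ for $r-1$ points and the same $\epsilon$. A homomorphism $R_r/(D_r)\to\cO_K$ of $\C$-algebras comes from some $T'\in Z_r(\cO_K)$ with $\beta_r(T')=0$. Such a $T'$ is obtained from some $T\in Z_{r-1}(\cO_K)$ by adding a massless point. By Lemma \ref{masslesslem},
$$|G(T')|^t=|G(T)|^t\le\Phi(T)^{t\theta}\le\Phi(T')^{t\theta}=\max_i|g_i(T')|^\theta.$$
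By the valuative criterion, $G^t$ is integral over $\mathfrak a^\theta$ in $R_r/(D_r)$. An equation of integral dependence gives an $a_0$ such that
$$G^{ta}\in\mathfrak a^{\theta(a-a_0)}+D_rR_r\qquad\text{for all }a>a_0.$$
By Lemma \ref{hankellem} there is a homogeneous $G_1\in\Lambda$, mapping into $D_rR_r$, such that $G'=G^{ta}-G_1$ is homogeneous of degree $ta\deg G$ and maps into $\mathfrak a^{\theta(a-a_0)}$. Thus $|G'|\le\Phi^{\theta'}$ on $Z_r(\cO_K)$, where $\theta'=t\theta(a-a_0)$. As $a\to\infty$ the ratio $\deg G'/\theta'$ tends to $\deg G/\theta<s+\epsilon$.

Finally, adding massless points to $\xi$ gives a point of $Z_r$ where $D_r=0$. So $G'(\xi)=G(\xi)^{ta}\ne0$.
\end{proof}

\section{Extracting an equation}\label{frobsect}

Let $\F$ be a finite field of characteristic $q>k$, and define $\Lambda_\F$ and $R_{r,\F}$ as before, over $\F$. Let $\psi$ be the standard Frobenius splitting of $\F[\alpha_1,\ldots,\alpha_r,x_1,\ldots,x_r]$. This is the additive map that takes the $q$-th root of each term whose exponents are all divisible by $q$, and kills the other terms. It satisfies $\psi(f^qg)=f\psi(g)$, divides degrees by $q$, and commutes with setting variables equal to zero.

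\begin{lem}\label{splitlem}
For $r\le k$, the map $\psi$ preserves the image of $\Lambda_\F$ in $\F[\alpha_1,\ldots,\alpha_r,x_1,\ldots,x_r]$.
\end{lem}
\begin{proof}
We first show that $\psi$ preserves $R_{r,\F}$. We use the Cartier operator $\mathcal C$ on rational differential forms of top degree \cite[Section 1.3]{BK}. It satisfies $\mathcal C(f^q\omega)=f\mathcal C(\omega)$, commutes with separable extensions of the function field, and preserves regular forms on a smooth variety. For
$$\omega=\bigwedge_i\frac{d\alpha_i}{\alpha_i}\wedge\bigwedge_i\frac{dx_i}{x_i}$$
we have $\mathcal C(f\omega)=\psi(f)\omega$.

Let $\omega_0$ be the wedge product of the differentials of the coordinates $e_1,\ldots,e_r,p_0,\ldots,p_{r-1}$ of $R_{r,\F}$. The Jacobian of these coordinates with respect to $(x,\alpha)$ is a product of two Vandermonde determinants, so $\omega=\pm\omega_0/(e_rD_r)$. Hence for $f\in R_{r,\F}$,
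$$\psi(f)\,\omega=\pm\frac{1}{e_rD_r}\,\mathcal C\big(f(e_rD_r)^{q-1}\omega_0\big)\in R_{r,\F}\,\omega.$$

Now induct on $r$, the case $r=0$ being trivial. Let $f$ be the image of an element of $\Lambda_\F$. Since $\psi$ commutes with setting $\alpha_r=0$, by induction there is $F\in\Lambda_\F$ whose image agrees with $\psi(f)$ when $\alpha_r=0$. The difference lies in $R_{r,\F}$, and so in the image of $\Lambda_\F$ by Lemma \ref{hankellem}.
\end{proof}

\begin{prop}\label{eqprop}
There is a homogeneous $F\in\Lambda$ of degree $w=ks+3$ which vanishes on $Y_{\{1,\ldots,k\},S}$ and satisfies $F(\xi)\ne0$.
\end{prop}
\begin{proof}
Take $G$ and $\theta$ from Proposition \ref{liftprop} with $r=k$ and $\epsilon=1/k$. For each component $Y_c$, let
$$\mathfrak m_c=(\alpha_i-m_{c^{-1}(i)}:1\le i\le k)\subset\C[\alpha,x].$$
For the $\mathfrak m_c$-adic valuation of $\C(\alpha,x)$, the configuration $\sum\alpha_i\delta_{x_i}$ has radius $1$ and splits into singletons. So $\Phi=\max_i|\alpha_i-m_{c^{-1}(i)}|$, and therefore $G\in\mathfrak m_c^\theta$.

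Suppose that no $F$ as in the statement exists. Then on the degree $w$ part of $\Lambda$, the functional $F\mapsto F(\xi)$ is a linear combination of the finitely many functionals giving the coefficients of the polynomials $F|_{Y_c}\in\C[x]$. Choose a finitely generated subring of $\C$ containing the coefficients of this combination, the coefficients of $G$, the $m_j$, and the inverses of $m_0$ and $G(\xi)$. It has finite residue fields $\F$ of arbitrarily large characteristic $q$. Over such a field the linear combination remains valid, so there is no such $F$ in $\Lambda_\F$ either. We will construct one for large $q$.

Let $a=\lceil kq/\theta\rceil$. For each monomial $v=p_0^{b_0}p_1^{b_1}p_2^{b_2}$ with $0\le b_i<q$, Lemma \ref{splitlem} gives a homogeneous $F_v\in\Lambda_\F$ whose image for $r=k$ is $\psi(G^av)$. Since $\mathfrak m_c$ has $k$ generators, $G^a\in\mathfrak m_c^{kq}$ lies in the ideal generated by their $q$-th powers. Hence $\psi(G^av)\in\mathfrak m_c$, and $F_v$ vanishes on every $Y_c$. For large $q$ we also have
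$$\deg F_v\le\frac{a\deg G+3q}{q}\le\frac{k\deg G}{\theta}+\frac{\deg G}{q}+3<ks+4.$$

It remains to find $v$ with $F_v(\xi)\ne0$. Set $\alpha_3,\ldots,\alpha_k$ and $x_2,\ldots,x_k$ equal to zero, and invert $\alpha_1x_1$. The map $\psi$ induces a Frobenius splitting of the resulting ring
$$\F[\alpha_1^{\pm1},\alpha_2,x_1^{\pm1}]=\F[p_0,p_1^{\pm1},p_2^{\pm1}],$$
and $\xi$ is the point $(\alpha_1,\alpha_2,x_1)=(m_0,d,1)$. The monomials $v$ generate this ring as a module over its subring of $q$-th powers. So if every $\psi(G^av)$ vanished at $\xi$, then so would $\psi(G^a\cdot G^{a(q-1)})=G^a$, which is false.

Thus some $F_v(\xi)\neq 0$. Since $p_1(\xi)=m_0\ne0$, we may multiply $F_v$ by a power of $p_1$ to make its degree exactly $w$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monicthm}]
Take $F$ from Proposition \ref{eqprop}, and note that $w=ks_k+3=8k^22^k+3$. With $p_a=\sum_{j=1}^km_jx_j^a\in A_P$, consider
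$$F(d+m_0,\ p_1+m_0z,\ p_2+m_0z^2,\ \ldots)\in A_P[z].$$
This is homogeneous of degree $w$, and its coefficient of $z^w$ is $F(\xi)\ne0$. Its value at $z=x_j$ is the value of $F$ on the configuration $m_0\delta_{x_j}+\sum_{i=1}^km_i\delta_{x_i}$. This configuration lies in $Y_{\{1,\ldots,k\},S}$, so the value is zero. Dividing by $F(\xi)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The lower bound follows from Proposition \ref{lowerprop} and (G1). For the upper bound we pass from a monic equation to a recursion, as in \cite[Section 6]{ST}. Evaluate the polynomial of Theorem \ref{monicthm} at $x_j$, multiply by $m_jx_j^b$ and sum over $j$. For every $b\ge1$ this gives
$$p_{w+b}+g_1p_{w+b-1}+\ldots+g_wp_b=0.$$
Each $g_a$ is a polynomial in $p_1,\ldots,p_w$, so by induction these generate $A_P$. Hence $N_k(P)\le w\le9k^22^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affinecor}]
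By \cite[Section 2.2]{ST}, the coordinate ring of $\Delta^k_P(\A^n)$ is generated by the functions $\sum_jm_jf(v_j)$ of $v_1,\ldots,v_k\in\A^n$, where $f$ ranges over homogeneous polynomials. Let $\mathfrak m$ be its homogeneous maximal ideal. The degree $a$ part of $\mathfrak m/\mathfrak m^2$ is a $GL_n$-equivariant quotient of the irreducible space of forms of degree $a$. So it is either zero or the whole space.

It is zero exactly when $p_a$ is a polynomial in $p_1,\ldots,p_{a-1}$. In one direction, apply that relation to the values of a linear form at the $v_j$; in the other, restrict the $v_j$ to a line. By \cite[Proposition 5.2]{ST}, this happens exactly when $a>N_k(P)$. Summing dimensions over $1\le a\le N_k(P)$ gives the formula, and Theorem \ref{mainthm} gives the estimate. Finally, $\Delta^k_P(X)$ is a closed subvariety of $\Delta^k_P(\A^n)$.
\end{proof}

\begin{thebibliography}{KMSV06}

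\bibitem[BCES16]{BCES}
A.~Brookner, D.~Corwin, P.~Etingof, and S.~V Sam.
On Cohen--Macaulayness of $S_n$-invariant subspace arrangements.
\emph{Int. Math. Res. Not.}, 2016. arXiv:1410.5096.

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar.
\emph{Frobenius splitting methods in geometry and representation theory}.
Birkh\"auser, 2005.

\bibitem[CEL01]{CEL}
S.~D. Cutkosky, L.~Ein, and R.~Lazarsfeld.
Positivity and complexity of ideal sheaves.
\emph{Math. Ann.}, 321, 2001. arXiv:math/0007023.

\bibitem[Chi03]{Chi}
J.~V. Chipalkatti.
On equations defining coincident root loci.
\emph{J. Algebra}, 267, 2003. arXiv:math/0110224.

\bibitem[CMSV18]{CMSV}
A.~Conca, M.~Mostafazadehfard, A.~K. Singh, and M.~Varbaro.
Hankel determinantal rings have rational singularities.
\emph{Adv. Math.}, 335:111--129, 2018.

\bibitem[ELS01]{ELS}
L.~Ein, R.~Lazarsfeld, and K.~E. Smith.
Uniform bounds and symbolic powers on smooth varieties.
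\emph{Invent. Math.}, 144, 2001.

\bibitem[ER16]{ER}
P.~Etingof and E.~Rains, with an appendix by M.~Feigin.
On Cohen--Macaulayness of algebras generated by generalized power sums.
\emph{Comm. Math. Phys.}, 347, 2016. arXiv:1507.07485.

\bibitem[FM99]{FM}
M.~Finkelberg and I.~Mirkovi\'c.
Semi-infinite flags I. Case of global curve $\mathbb{P}^1$.
\emph{Amer. Math. Soc. Transl. Ser. 2}, 194, 1999.

\bibitem[HH02]{HH}
M.~Hochster and C.~Huneke.
Comparison of symbolic and ordinary powers of ideals.
\emph{Invent. Math.}, 147, 2002.

\bibitem[KMSV06]{KMSV}
M.~Kasatani, T.~Miwa, A.~N. Sergeev, and A.~P. Veselov.
Coincident root loci and Jack and Macdonald polynomials for special values of the parameters.
\emph{Contemp. Math.}, 417, 2006.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry I}.
Springer, 2004.

\bibitem[SH06]{SH}
I.~Swanson and C.~Huneke.
\emph{Integral closure of ideals, rings, and modules}.
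Cambridge University Press, 2006.

\bibitem[ST19]{ST}
H.~Spink and D.~Tseng.
Incidence strata of affine varieties with complex multiplicities.
arXiv preprint, March 2019.

\bibitem[SV05]{SV}
A.~N. Sergeev and A.~P. Veselov.
Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials.
\emph{Adv. Math.}, 192, 2005.

\end{thebibliography}

\end{document}
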